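\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\galk}{\operatorname{Gal}(K/\Q)}

\title[Exact exponents for $S$-parts]{Exact exponents for the $S$-parts of values of decomposable forms at integral points}
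\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $S$ is a set of $s\ge1$ prime numbers. The $S$-part $[b]_S$ of a non-zero integer $b$ is its largest positive divisor having no prime factor outside $S$. Following work of Gross and Vincent \cite{GV}, Bugeaud, Evertse and Gy\H{o}ry \cite{BEG} studied the exponents $\gamma$ for which the values of a polynomial $F$ satisfy $[F(\xv)]_S\ll|F(\xv)|^{\gamma+\epsilon}$. In degree $n$, and in the absence of multiple factors, they obtained $1/n$ for univariate polynomials and $2/n$ for binary forms. Their most general result, \cite[Thm.~2.7, Cor.~2.8]{BEG}, is our starting point.

\begin{thmalpha}\label{A}
Let $F\in\Z[X_1,\dots,X_m]$, $m\ge2$, be a decomposable form of degree $n$, and $\LL$ a finite set of linear forms containing its linear factors. Assume the finiteness condition \eqref{EG} below, and let $\epsilon>0$. Then
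\[
\frac{|F(\xv)|}{[F(\xv)]_S}\gg\|\xv\|^{\frac1{m-1}-\epsilon},\qquad
[F(\xv)]_S\ll|F(\xv)|^{1-\frac1{n(m-1)}+\epsilon}
\]
for all primitive $\xv\in\Z^m$ at which no form of $\LL$ vanishes.
\end{thmalpha}

Suppose in addition that $F$ has no non-trivial rational zero and that $\LL$ consists of its linear factors. In this case \cite[Thm.~2.9]{BEG}, which relies on work of Thunder \cite{Th} and J.~Liu \cite{JL}, gives an exponent $c(F)$ that is optimal for certain sets $S$. It also bounds by $O(B^{m(1-\epsilon)})$ the number of primitive $\xv$ with $\|\xv\|\le B$ and $[F(\xv)]_S\ge|F(\xv)|^\epsilon$. For binary forms, the order of magnitude of this number is found in \cite[Thm.~2.6]{BEG} when $\epsilon<1/n$.

Our main result, Theorem \ref{main}, determines the best possible exponents in both inequalities of Theorem \ref{A}, for every decomposable form, every $\LL$ and every $S$. No hypothesis is needed. The exponents are rational numbers, and there is an algorithm that computes them. In the same generality we determine the exponent of growth of the counting function, for all $\epsilon$ below the critical exponent with finitely many exceptions. For forms without rational zeros we obtain its precise order of magnitude, and for binary forms with exponent $2/n$ we reach the full range $\epsilon<2/n$. As an application, the discriminants of the integers of a number field of degree $g\ge3$ are shown to satisfy
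\[
[D(\alpha)]_S\ll|D(\alpha)|^{1-1/g+\epsilon}
\]
under the natural primitivity condition, and $1-1/g$ is optimal for every such field. Finally, we show that the $\epsilon$ in the univariate exponent $1/n+\epsilon$ cannot be dropped, whatever the constant.

Our chief tool is the Subspace Theorem, used together with the canonical subspaces introduced by Faltings and W\"ustholz \cite{FW}. The theorems are formulated in Section \ref{results} and proved in Sections \ref{aux}--\ref{order}. Section \ref{disc} deals with discriminants, and Section \ref{last} lists what remains open.

\section{Results}\label{results}

Let $F\in\Z[X_1,\dots,X_m]$ be a decomposable form of degree $n\ge1$ in $m\ge2$ variables, with splitting field $K$. We write
\[
F=c\prod_{\ell\in\LL_F}\ell^{e(\ell)},\qquad c\in\Q^*,
\]
where $\LL_F$ is a $\galk$-stable set of pairwise non-proportional linear forms with coefficients in $O_K$. Let $\LL\supseteq\LL_F$ be a finite set of non-zero linear forms over $K$. Let $\XX$ be the set of primitive $\xv\in\Z^m$ with $\ell(\xv)\ne0$ for all $\ell\in\LL$. With $\|\cdot\|$ the maximum norm, put
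\begin{align*}
\gamma&=\inf\{t\ge0:\ [F(\xv)]_S\ll|F(\xv)|^t\text{ on }\XX\},\\
\lambda&=\sup\{t\ge0:\ |F(\xv)|/[F(\xv)]_S\gg\|\xv\|^t\text{ on }\XX\},\\
N(\epsilon,B)&=\#\{\xv\in\XX:\ \|\xv\|\le B,\ [F(\xv)]_S\ge|F(\xv)|^\epsilon\}.
\end{align*}
If $\epsilon>\gamma$, only finitely many values $F(\xv)$ satisfy the last inequality, so we count in the range $0<\epsilon<\gamma$. Implied constants may depend on $F,\LL,S,\epsilon$, and estimates for $N(\epsilon,B)$ refer to $B\to\infty$.

\subsection{Results for univariate polynomials and binary forms}

By \cite[Thm.~2.1]{BEG}, a polynomial $f$ of degree $n\ge2$ without multiple zeros satisfies $[f(x)]_S\ll|f(x)|^{1/n+\epsilon}$, while for suitable $S$ the quotient $[f(x)]_S/|f(x)|^{1/n}$ does not tend to $0$. The second assertion can be sharpened.

\begin{thm}\label{uni}
Let $f\in\Z[X]$ have degree $n\ge2$. Suppose that, for two distinct primes $p,q\in S$, it has zeros $\xi_p\in\Z_p$ and $\xi_q\in\Z_q$ which are not one and the same rational number. Then $[f(x)]_S/|f(x)|^{1/n}$ is unbounded on the integers $x$ with $f(x)\ne0$.
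\end{thm}

Zeros of binary forms are understood projectively.

\begin{thm}\label{bin}
Let $F$ be a binary form of degree $n\ge3$ with non-zero discriminant, and $\LL=\LL_F$. Let $s'$ be the number of $p\in S$ for which $F$ has a zero over $\Q_p$, and assume $s'\ge1$.
\begin{itemize}
\item[(i)] Suppose that $F$ has an irrational zero over $\Q_p$ for some $p\in S$, or that $s\ge2$ and $F$ has at least two rational zeros. Then $\gamma=2/n$, and
\[
N(\epsilon,B)\asymp B^{2-n\epsilon}(\log B)^{s'-1}\qquad\text{for all }0<\epsilon<2/n.
\]
\item[(ii)] Otherwise, $\gamma=1/n$ if $F$ has only one real zero, and $\gamma=1/(n-1)$ if it has more. In the latter case $N(\epsilon,B)=B^{1/\epsilon-n+1+o(1)}$ for $1/n\le\epsilon<1/(n-1)$.
\end{itemize}
\end{thm}

Moreschi \cite{Mo1,Mo2} refined the counting results of \cite{BEG} in another direction, obtaining asymptotic formulas by comparison with adelic volumes. As far as we know, his results for forms concern an initial range of $\epsilon$ only.

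\subsection{Exact exponents for decomposable forms}

Put $\Sigma=S\cup\{\infty\}$ and $\Q_\infty=\R$, and fix an embedding of $K$ in $\overline{\Q_p}$ for each $p\in\Sigma$. A \emph{flat at $p$} is a non-zero subspace $Z\subset\Q_p^m$ that is the set of common zeros in $\Q_p^m$ of a non-empty subset of $\LL_F$. Let $\MM_Z$ be the set of all $\ell\in\LL_F$ vanishing on $Z$. For a subspace $D\subseteq\Q^m$ write $D_p=D\otimes\Q_p$, and put
\[
e(Z)=\sum_{\ell\in\MM_Z}e(\ell),\qquad r_Z(D)=\dim D-\dim(D_p\cap Z).
\]
We say that $D$ \emph{meets} $Z$ if $D_p\cap Z\ne0$. We call $D$ \emph{good} if no form of $\LL$ vanishes identically on it.

A set of flats is \emph{nested} if, for each $p\in\Sigma$, its flats at $p$ form a chain under inclusion. A \emph{weight} is a tuple $a=(a_Z)$ of non-negative reals, indexed by the flats at all $p\in\Sigma$, whose support is nested. Let $e_S(a)$ be the sum of $a_Ze(Z)$ over the flats at the primes in $S$, and $e_\infty(a)$ the same sum over the flats at $\infty$. Further, put
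\[
\delta_a(D)=\dim D-\sum_Za_Zr_Z(D),\qquad\delta(a)=\max_{D\subseteq\Q^m}\delta_a(D)\ge0 .
\]
The weight $a$ is \emph{admissible} if this maximum is attained at a good subspace that meets every flat in the support of $a$. Let $\Ad$ be the set of admissible weights. It contains $0$.

Informally, a weight prescribes how close a point of size $B$ is to each flat, and $B^{\delta_a(D)}$ is the expected number of such points in $D$.

\begin{thm}\label{main}
For all $F$, $\LL$ and $S$, the set $\Ad$ is a finite union of effectively computable rational polytopes, and
\[
\gamma=\max_{\substack{a\in\Ad\\ e_\infty(a)<n}}\frac{e_S(a)}{n-e_\infty(a)},\qquad
\lambda=\min_{a\in\Ad}\big(n-e_S(a)-e_\infty(a)\big).
\]
In particular, $\gamma$ and $\lambda$ are effectively computable rational numbers.
\end{thm}

Exponents such as $c(F)$, which involve one subspace and one subset of $\LL_F$, go back to Schmidt \cite{Schm}. They do not settle the problem when $F$ has rational zeros, since the points supplied by Minkowski's theorem may then be zeros of $F$. For $X^{n-2}Y(X+Y)$ with $n>4$, for example, the expression defining $c(F)$ exceeds $1$.

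We next give the best exponents valid for all the forms in Theorem \ref{A}. Write $[\MM]$ for the $K$-span of $\MM$. The condition in that theorem, due to Evertse and Gy\H{o}ry \cite[Thm.~9.1.1]{EGb}, is that $\rank\LL_F=m$ and
\begin{equation}\label{EG}
\LL\cap\sum_{\sigma\in\galk}\big([\sigma(\MM)]\cap[\LL_F\setminus\sigma(\MM)]\big)\ne\emptyset
\end{equation}
for every non-empty $\MM\subsetneq\LL_F$ whose conjugates are pairwise equal or disjoint.

\begin{thm}\label{univ}
Under this condition, $\lambda\ge1$ and $\gamma\le1-1/n$. For all $n>m\ge2$ there are $F,\LL$ satisfying it for which both bounds are attained whenever $s\ge2$.
\end{thm}

Under the stronger non-degeneracy hypothesis of Chen and Ru \cite{CR}, the bound $\lambda\ge1$ is due to Y.~Liu \cite{YL}. Theorem \ref{univ} extends it to the weaker condition.

\subsection{Density results for decomposable forms}

For $0<\epsilon<\gamma$ put
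\[
\Ad_\epsilon=\{a\in\Ad:\ e_S(a)\ge\epsilon(n-e_\infty(a))\},\qquad
\beta(\epsilon)=\max_{a\in\Ad_\epsilon}\delta(a).
\]

\begin{thm}\label{count}
For all $F$, $\LL$ and $S$, the function $\beta$ is piecewise fractional linear, with finitely many pieces. At every $\epsilon\in(0,\gamma)$ where it is continuous,
\[
N(\epsilon,B)=B^{\beta(\epsilon)+o(1)}.
\]
\end{thm}

If there is no flat at any prime of $S$, then $\gamma=0$. Otherwise we define
\begin{equation}\label{beta0}
\beta_0(\epsilon)=\max_{D,Z}\Big(\dim D-n\epsilon\,\frac{r_Z(D)}{e(Z)}\Big),
\end{equation}
where $D$ runs over the good subspaces and $Z$ over the flats at the primes in $S$. This function is convex and piecewise linear, with finitely many corners. Let $\nu(\epsilon)$ be the largest size of a nested set of such flats which all attain the maximum together with one and the same $D$.

\begin{thm}\label{aniso}
Suppose that $F$ has no non-trivial rational zero, that $\LL=\LL_F$, and that there is a flat at some prime of $S$. Then, with $D,Z$ as in \eqref{beta0},
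\[
\gamma=\max_{D,Z}\frac{e(Z)\dim D}{n\,r_Z(D)}.
\]
For every $\epsilon\in(0,\gamma)$ that is not a corner of $\beta_0$,
\[
N(\epsilon,B)\asymp B^{\beta_0(\epsilon)}(\log B)^{\nu(\epsilon)-1}.
\]
\end{thm}

Condition \eqref{EG} is not required here.

\medskip\noindent{\bf Example.} Let $\theta,\omega$ be algebraic integers, with $\theta$ cubic and $L=\Q(\theta,\omega)$ of degree $n\ge9$. Take $F=N_{L/\Q}(X_1+\theta X_2+\omega X_3)$ and $S=\{p\}$, where $\Q(\theta)$ embeds in $\Q_p$. The projective lines making up $F=0$ form three pencils of $n/3$ lines, with centres on $X_3=0$, and any other point lies on at most three of them. Hence $\gamma=2/3$, $\beta_0(\epsilon)=\max(3-6\epsilon,2-3\epsilon)$ and $\nu(\epsilon)=1$. So $N(\epsilon,B)$ has order $B^{3-6\epsilon}$ for $\epsilon<1/3$, and order $B^{2-3\epsilon}$ for $1/3<\epsilon<2/3$. The upper bound of \cite{BEG} is $B^{3-3\epsilon}$.

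\section{Auxiliary results}\label{aux}

Absolute values on a number field are normalized so that $\prod_{v\mid p}|x|_v=|x|_p$ for $x\in\Q$, and $\|\cdot\|_v$ is the associated maximum norm. We use the Subspace Theorem of Schmidt and Schlickewei in the following form; see \cite{Schl} and \cite[Chap.~7]{BG}.

\begin{thmalpha}\label{B}
Let $k$ be a number field, $T$ a finite set of its places containing the infinite ones, $r\ge2$ and $\epsilon>0$. For $v\in T$, extend $|\cdot|_v$ to $\overline k$, and let $L_{1v},\dots,L_{rv}$ be linearly independent linear forms in $r$ variables over $\overline k$. Then the non-zero $T$-integral $\yv\in k^r$ with
\[
\prod_{v\in T}\prod_{i=1}^r|L_{iv}(\yv)|_v\le\Big(\prod_{v\in T}\|\yv\|_v\Big)^{-\epsilon}
\]
lie in finitely many proper subspaces of $k^r$.
\end{thmalpha}

A sequence in a vector space $D$ is \emph{generic in $D$} if each proper subspace contains only finitely many of its terms. Any sequence of non-zero vectors has a subsequence that is generic in some non-zero subspace. The facts from the geometry of numbers used below are in \cite[Chaps.~V, VIII]{Ca}.

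Put $k_p=K\cap\Q_p$. As $K$ is normal, it is linearly disjoint from $\Q_p$ over $k_p$, so the flats at $p$ are defined over $k_p$. If $Z\subset\Q_p^m$ is the zero set of a non-empty $\MM\subseteq\LL_F$, then $\max_{\ell\in\MM}|\ell(\cdot)|_p$ is a norm on $\Q_p^m/Z$. Hence any fixed linear form $\ell'$ vanishing on $Z$ satisfies
\begin{equation}\label{norm}
|\ell'(\xv)|_p\ll\max_{\ell\in\MM}|\ell(\xv)|_p\qquad(\xv\in\Q_p^m).
\end{equation}

\subsection{Systems of inequalities}

Let $V$ be a $\Q$-vector space of dimension $d$ with a fixed lattice $\Gamma$, and let $\Z_S$ be the ring of $S$-integers. A \emph{system} on $V$ consists, for each $p\in\Sigma$, of a basis $\bv_{1p},\dots,\bv_{dp}$ of $V\otimes k_p$ and of reals $c_{1p}\ge\dots\ge c_{dp}$. Writing $y_{ip}$ for the coordinate functions, we attach to it, for $B\ge1$, the inequalities
\begin{equation}\label{sys}
|y_{ip}(\xv)|_p\le B^{c_{ip}}\quad(1\le i\le d,\ p\in\Sigma)\qquad\text{in }\xv\in\Z_S\Gamma .
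\end{equation}
Those with $p\in S$ define a lattice, and those with $p=\infty$ a parallelepiped.

We allow adding to each $\bv_{ip}$ a linear combination of its predecessors. This changes \eqref{sys} by factors bounded independently of $B$ and of the exponents. Given subspaces $D'\subseteq D\subseteq V$, we can arrange in this way that $D'_p$ and $D_p$ are spanned by subsets of the basis. We thus obtain induced systems on $D$ and on $D/D'$. The \emph{degree} $\deg D$ is the sum of the $c_{ip}$ with $\bv_{ip}\in D_p$. It is well defined, because the indices $i$ in question are those at which $\dim(D_p\cap\langle\bv_{1p},\dots,\bv_{ip}\rangle)$ jumps.

The dual bases in reverse order, with exponents $-c_{ip}$, form the \emph{dual system} on $V^*$. For it, the annihilator $D^\perp$ has degree $\deg D-\deg V$.

\begin{lem}\label{gen}
Let $\xv_k\in\Z_S\Gamma$ form a generic sequence in $D$, and suppose that $|y_{ip}(\xv_k)|_p\le B_k^{c_{ip}+o(1)}$ for all $i,p$, where $B_k\to\infty$. Then $\deg D'\le\deg D$ for all $D'\subseteq D$.
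\end{lem}

\begin{proof}
Suppose that $t=\deg D'-\deg D>0$. The images of the $\xv_k$ in $D/D'$ are $S$-integral and generic. Their coordinates for the induced system have absolute values at most $B_k^{O(1)}$, and the product of all these absolute values is at most $B_k^{-t+o(1)}$. This contradicts the product formula if $\dim D/D'=1$, and Theorem \ref{B} otherwise.
\end{proof}

\subsection{The lattice points attached to a weight}

For a weight $a$ and $\ell\in\LL_F$, let $a_p(\ell)$ be the sum of $a_Z$ over the flats at $p$ on which $\ell$ vanishes. For $B\ge1$ and $\rho>0$ put
\begin{align*}
\Lambda(a,B)&=\{\xv\in\Z^m:\ |\ell(\xv)|_p\le B^{-a_p(\ell)}\ (\ell\in\LL_F,\ p\in S)\},\\
C(a,B)&=\{\xv\in\R^m:\ \|\xv\|\le B,\ |\ell(\xv)|_\infty\le B^{1-a_\infty(\ell)}\ (\ell\in\LL_F)\},\\
\Pi(a,B,\rho)&=\Lambda(a,B)\cap\rho\,C(a,B).
\end{align*}
Every $\xv\in\Pi(a,B,\rho)$ with $F(\xv)\ne0$ satisfies
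\begin{equation}\label{val}
[F(\xv)]_S\gg B^{e_S(a)},\qquad|F(\xv)|\ll\rho^nB^{n-e_\infty(a)}.
\end{equation}

These sets come from a system on $\Q^m$. Put $\iota_\infty=1$, and $\iota_p=0$ for $p\in S$. For each chain of flats at $p$, fix a basis in which every flat of the chain is spanned by an initial segment. Use the bases belonging to the support of $a$, and put
\[
c_{ip}=\iota_p-\sum_{Z\text{ at }p,\ \bv_{ip}\notin Z}a_Z .
\]
Then $\deg D=\delta_a(D)$. If $\ell(\bv_{ip})\ne0$, then $c_{ip}\le\iota_p-a_p(\ell)$. Conversely, let $Z$ be the largest flat of the chain that does not contain $\bv_{ip}$. Then $y_{ip}$ vanishes on $Z$, and $\iota_p-a_p(\ell)\le c_{ip}$ for $\ell\in\MM_Z$. If there is no such $Z$, then $c_{ip}=\iota_p$. In view of \eqref{norm}, the conditions defining $\Lambda(a,B)$ and $C(a,B)$ therefore agree with \eqref{sys}, at each place, up to bounded factors. Using the induced system on a fixed subspace $D$ we get
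\begin{equation}\label{vol}
\frac{\operatorname{vol}(\rho\,C(a,B)\cap D_\infty)}{\det(\Lambda(a,B)\cap D)}\asymp_D\rho^{\dim D}B^{\delta_a(D)},
\end{equation}
uniformly in $a$, $B$ and $\rho$.

\begin{lem}\label{points}
Let $D\subseteq\Q^m$ have dimension $d$. There is $\theta=\theta(D)>0$ such that the following hold, uniformly in $a,B,\rho$.
\begin{itemize}
\item[(i)] If $\Pi(a,B,\rho)\cap D$ spans $D$, then it has $\ll_D\rho^dB^{\delta_a(D)}$ elements.
\item[(ii)] Suppose that $d\ge2$, that $D$ is good and meets every flat in the support of $a$, and that $\Pi(a,B,\theta\rho)\cap D$ spans $D$. Then $\Pi(a,B,\rho)\cap D$ contains $\gg_D\rho^dB^{\delta_a(D)}$ points $\xv\in\XX$ with $\|\xv\|\gg_D\rho B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu_1\le\dots\le\mu_d$ be the successive minima of $C=\rho\,C(a,B)\cap D_\infty$ with respect to $\Lambda=\Lambda(a,B)\cap D$. By \eqref{vol} and Minkowski's second theorem, $\prod\mu_i^{-1}\asymp\rho^dB^{\delta_a(D)}$. Since $\#(C\cap\Lambda)\ll\prod\max(1,\mu_i^{-1})$, this gives (i).

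For (ii), choose a basis $\vv_1,\dots,\vv_d$ of $\Lambda$ with $\vv_i\in d\mu_iC$, and put $Y_i=(d^2\mu_i)^{-1}\gg1/\theta$. All points $\xv=\sum z_i\vv_i$ with $|z_i|\le Y_i$ lie in $C$. We show that a positive proportion of the integer vectors $\zv$ in this box are suitable.

For $p\in\Sigma$, take a vector of norm $1$ in $D_p$ that lies in the smallest flat at $p$ of the support, if there is such a flat. All $\ell$ with $a_p(\ell)>0$ vanish at this vector. For $p\in S$ it therefore belongs to $\Lambda\otimes\Z_p$, so $\Lambda\not\subseteq p\Z^m$. Hence there is a residue class of $\zv$ modulo $\prod_{p\in S}p$ on which no prime of $S$ divides $\xv$. We restrict $\zv$ to this class.

The index of $\Lambda$ in $\Z^m\cap D$ is composed of primes from $S$. So a prime $q\notin S$ divides $\xv$ only if it divides $z_1$ and $z_2$. With $Y=\min(Y_1,Y_2)$, the proportion of $\zv$ for which this happens for some $q$ is at most
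\[
O(1/Y)+\sum_{q\le Y}\big(q^{-2}+O(1/(qY))\big),
\]
where the first term accounts for $z_1z_2=0$. This is less than $1/2$ for small $\theta$. As $D$ is good, the proportion for which some form of $\LL$ vanishes at $\xv$ is $O(\theta)$.

Finally, the vector chosen at $\infty$ shows that $C$ contains a point of norm $\gg\rho B$. The parallelepiped $\{\sum z_i\vv_i:|z_i|\le Y_i\}$ lies in $C$ and has comparable volume, so a bounded dilate of it contains $C$. Thus $Y_i\|\vv_i\|\gg\rho B$ for some $i$. Varying $z_i$ alone, we see that $\|\xv\|<\tau\rho B$ holds for a proportion $O(\tau+\theta)$ only. It remains to take $\tau$ and $\theta$ small.
\end{proof}

The number $r_Z(D)$ is the dimension of the image of $D_p$ in $\Q_p^m/Z$. It follows that
\begin{equation}\label{super}
\delta_a(D+D')+\delta_a(D\cap D')\ge\delta_a(D)+\delta_a(D').
\end{equation}
So among the subspaces at which $\delta_a$ is maximal there are a smallest one, $D_a^-$, and a largest one, $D_a^+$. The weight $a$ is admissible if and only if $D_a^+$ is good and meets every flat in its support. In that case $\dim D_a^+\ge2$: either $a=0$ and $D_a^+=\Q^m$, or $D_a^+$ meets a flat without being contained in it.

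The next proposition is a version of results of Faltings and W\"ustholz \cite{FW} and of Evertse and Ferretti \cite{EF}; see also \cite{BS}. We include a short proof.

\begin{prop}\label{FW}
Fix a weight $a$. If $\eta>0$ is sufficiently small, then for all large $B$ the span of $\Pi(a,B,B^\eta)$ is $D_a^+$, and $\Pi(a,B,B^{-\eta})\cap D_a^-$ spans $D_a^-$.
\end{prop}

\begin{proof}
Suppose that there are $B_k\to\infty$ and points $\xv_k\in\Pi(a,B_k,B_k^{1/k})$ outside $D_a^+$. We may assume them generic in some $D\not\subseteq D_a^+$. Lemma \ref{gen} gives $\delta_a(D\cap D_a^+)\le\delta_a(D)$. Then \eqref{super} gives $\delta_a(D+D_a^+)\ge\delta(a)$, contrary to the definition of $D_a^+$. Hence $\Pi(a,B,B^\eta)\subseteq D_a^+$ for small $\eta$ and large $B$.

Now let $(D,t)$ be $(D_a^+,\eta)$ or $(D_a^-,-\eta)$, where we may assume $D\ne0$. Since $\delta_a$ takes only finitely many values, for small $\eta$ we have
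\begin{equation}\label{strict}
\delta_a(D')+t\dim D'<\delta_a(D)+t\dim D\qquad\text{for all }D'\subsetneq D.
\end{equation}
Take the induced system on $D$, and add $t$ to its exponents at $\infty$. Suppose that $\Pi(a,B,B^t)\cap D$ fails to span $D$ along a sequence $B\to\infty$. Then the last minimum of the parallelepiped of this system, with respect to its lattice, is $\gg1$. By Mahler's theorem on polar bodies, the first minimum of the polar body with respect to the dual lattice is $\ll1$. So, up to bounded factors, the inequalities of the dual system have non-zero solutions. A subsequence of these is generic in $D'^\perp$ for some $D'\subsetneq D$. By Lemma \ref{gen}, $D'^\perp$ has non-negative degree. This contradicts \eqref{strict}.
\end{proof}

We measure distances between weights by $|a-a'|=\sum_Z|a_Z-a'_Z|$.

\begin{cor}\label{local}
For each weight $a$ and each $\eta>0$ there is an open neighbourhood $U$ of $a$ in the set of weights such that, for any fixed $\rho>0$ and all large $B$:
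\begin{itemize}
\item[(i)] $\bigcup_{a'\in U}\Pi(a',B,\rho)$ lies in $D_a^+$ and has at most $B^{\delta(a)+\eta}$ elements;
\item[(ii)] $\Pi(a',B,\rho)\cap D_a^-$ spans $D_a^-$ for every $a'\in U$.
\end{itemize}
\end{cor}

\begin{proof}
Let $U$ be the ball of small radius $\tau$ about $a$. Let $q\ll B^{s\tau}$ be the product over $p\in S$ of the least power of $p$ that is at least $B^\tau$. For $a'\in U$ and large $B$,
\[
q\,\Pi(a',B,\rho)\subseteq\Pi(a,B,B^{(s+2)\tau}),\qquad
q\,\Pi(a,B,B^{-(s+2)\tau})\subseteq\Pi(a',B,\rho).
\]
Now apply Proposition \ref{FW} and Lemma \ref{points}(i).
\end{proof}

\subsection{The weight attached to a point}

\begin{lem}\label{profile}
To each $\xv\in\XX$ with $\|\xv\|\ge2$ one can attach a weight $a=a(\xv)$ such that
\begin{gather}
|\ell(\xv)|_p\asymp\|\xv\|^{\iota_p-a_p(\ell)}\qquad(\ell\in\LL_F,\ p\in\Sigma),\label{prof1}\\
[F(\xv)]_S\asymp\|\xv\|^{e_S(a)},\qquad|F(\xv)|\asymp\|\xv\|^{n-e_\infty(a)}.\label{prof2}
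\end{gather}
These weights are bounded, and their limit points as $\|\xv\|\to\infty$ are admissible.
\end{lem}

\begin{proof}
Fix $p\in\Sigma$ and put $t_\ell=\log(\|\xv\|_p/|\ell(\xv)|_p)\ge-O(1)$. Note that $\|\xv\|_p=\|\xv\|^{\iota_p}$. Let $Z_t$ be the zero set in $\Q_p^m$ of $\{\ell\in\LL_F:t_\ell\ge t\}$. It increases with $t$. By \eqref{norm} there is a constant $t_0>0$ such that $Z_t\ne0$ for $t>t_0$, and such that $\ell$ can vanish on $Z_t$ only if $t\le t_\ell+t_0$. It does vanish there if $t\le t_\ell$. For a flat $Z$ at $p$, define $a_Z\log\|\xv\|$ to be the length of $\{t>t_0:Z_t=Z\}$. Then $a$ is a weight, and $a_p(\ell)\log\|\xv\|=t_\ell+O(1)$. This proves \eqref{prof1}, and hence \eqref{prof2}. Boundedness follows from $[F(\xv)]_S\le|F(\xv)|$.

Consequently there are a positive integer $q_0$ and a constant $\rho_0$ with
\begin{equation}\label{inbox}
q_0\xv\in\Pi(a(\xv),B,\rho_0)\qquad\text{whenever }B/2<\|\xv\|\le B.
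\end{equation}
Let $\|\xv_k\|\to\infty$ and $a(\xv_k)\to a$. The set of weights is closed, so $a$ is a weight. By Corollary \ref{local}(i), $\xv_k\in D_a^+$ for large $k$, so $D_a^+$ is good. Let $Z$ be a flat at $p$ with $a_Z>0$. Then $|\ell(\xv_k)|_p/\|\xv_k\|_p\to0$ for all $\ell\in\MM_Z$. An accumulation point of the $\xv_k$ in $\mathbb P^{m-1}(\Q_p)$ shows that $D_a^+$ meets $Z$.
\end{proof}

\section{Proof of Theorem \ref{univ}}

Let $T$ be a finite set of places of $K$ containing the infinite ones, and $\EE$ a finite family of linear forms over $O_K$. At a point $\xv\in\Z^m$ where none of them vanishes, put
\[
H(\EE)=\prod_{v\in T}\max_{\ell\in\EE}|\ell(\xv)|_v,\qquad
Q(\EE)=\prod_{\ell\in\EE}\prod_{v\in T}|\ell(\xv)|_v .
\]
By the product formula, $Q(\ell)=H(\ell)\ge1$ for each $\ell\in\EE$. Write $[\EE]_D$ for the $K$-span of the restrictions of these forms to $D$. We call $\EE$ \emph{connected on $D$} if none of its forms vanishes identically on $D$, and $[\EE']_D\cap[\EE\setminus\EE']_D\ne0$ for every non-empty $\EE'\subsetneq\EE$.

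The following lemma refines the argument of \cite[\S4]{BEG}. We build up $\EE$ as in an ear decomposition of a matroid, so that each form is used at most once.

\begin{lem}\label{ear}
Let $\EE$ be connected on $D$, and let $\epsilon>0$. Along any sequence in $\Z^m$ that is generic in $D$, we eventually have $Q(\EE)\gg H(\EE)^{1-\epsilon}$.
\end{lem}

\begin{proof}
Let $\EE'\subset\EE$ be non-empty, with $[\EE']_D\ne[\EE]_D$. By connectedness, the forms of $\EE$ lying outside $[\EE']_D$ span a space that intersects $[\EE']_D$ non-trivially. Choose a minimal set $\PP$ of these forms with the same property. Then $\PP$ is linearly independent on $D$ and $r=\#\PP\ge2$. Moreover, some combination $\ell_0=\sum_{\ell\in\PP}c_\ell\ell$, with all $c_\ell\ne0$, restricts to a non-zero element of $[\EE']_D$.

The vectors $(\ell(\xv))_{\ell\in\PP}$ are generic in $K^r$. For each $v\in T$, replace by $\ell_0$ a form $\ell\in\PP$ for which $|\ell(\xv)|_v$ is largest. This leaves $r$ independent forms. Theorem \ref{B}, applied to the finitely many possible choices, shows that eventually
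\[
Q(\ell_0)\,Q(\PP)\ge H(\PP)^{1-\epsilon/m}.
\]
For every $v\in T$, the number $|\ell_0(\xv)|_v$ is bounded by a constant times each of the maxima over $\EE'$ and over $\PP$. Hence $H(\EE'\cup\PP)\,Q(\ell_0)\ll H(\EE')H(\PP)$. Together these estimates give
\[
H(\EE'\cup\PP)\ll H(\EE')\,Q(\PP)\,H(\EE)^{\epsilon/m}.
\]
Start from a single form and iterate. After fewer than $m$ steps we reach a set spanning $[\EE]_D$. The sets adjoined are pairwise disjoint, so $H(\EE)\ll Q(\EE)H(\EE)^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $T$ consist of the places above $\Sigma$. On $\XX$ we have $H(\LL_F)\asymp\|\xv\|$, since $\rank\LL_F=m$, and $Q(\LL_F)\ll|F(\xv)|/[F(\xv)]_S$.

Let $D$ be good, of dimension at least $2$. By \cite[Lemma 4.1]{BEG}, condition \eqref{EG} implies that for every partition of $\LL_F$ into two non-empty parts, some set that is minimally linearly dependent on $D$ intersects both parts. Hence $\LL_F$ is connected on $D$. Every sequence of distinct points of $\XX$ has a subsequence that is generic in such a $D$. So Lemma \ref{ear} gives $\lambda\ge1$. As $|F(\xv)|\ll\|\xv\|^n$, it follows that $\gamma\le1-1/n$.

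Now take $F=X_1^{n-m}X_2\cdots X_m(X_1+\dots+X_m)$, and let $\LL$ consist of all non-empty subsums of $X_1+\dots+X_m$. In any partition of $\LL_F$ into two non-empty parts, one part is $\{X_i:i\in I\}$, and $\sum_{i\in I}X_i$ lies in the span of both parts. So \eqref{EG} holds. Let $p,q\in S$ be distinct, and take $\xv=(p^i,q^j,\dots,q^j)$ with $p^i\asymp q^j$. Then $|F(\xv)|\asymp\|\xv\|^n$ and $[F(\xv)]_S\gg\|\xv\|^{n-1}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{count}}

\begin{lem}\label{poly}
The set $\Ad$ is a finite union of effectively computable rational polytopes, on each of which $\delta$ is affine.
\end{lem}

\begin{proof}
Fix a good $D$ and a nested set of flats that it meets. Consider the weights supported on this set with $\delta_a(D')\le\delta_a(D)$ for all $D'$. These inequalities have bounded integer coefficients. So only finitely many of them occur, and only finitely many sets arise in this way. The sets are bounded, because $D'=0$ gives $\sum a_Zr_Z(D)\le\dim D$, and $r_Z(D)\ge1$. Their union is $\Ad$.

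For effectivity, note that the sets $\MM_Z$ at $p$ are exactly the non-empty $\MM\subseteq\LL_F$ of rank less than $m$ that satisfy $[\MM]\cap\LL_F=\MM$ and are stable under the decomposition group $\operatorname{Gal}(K/k_p)$. They can be listed. Moreover, $r_Z(D)$ is the rank of $\MM_Z$ on $D$. For a subspace $E\subseteq\overline\Q{}^m$ put
\[
r_Z(E)=\frac1{[K:\Q]}\sum_{\sigma\in\galk}\big(\text{rank of }\sigma(\MM_Z)\text{ on }E\big).
\]
This extends $r_Z$, and with it $\delta_a$, from the subspaces defined over $\Q$ to all $E$. The extension is Galois invariant and still satisfies \eqref{super}. So the largest $E$ at which $\delta_a$ is maximal is defined over $\Q$, and equals $D_a^+\otimes\overline\Q$.

Say that $E$ meets $Z$ if $r_Z(E)<\dim E$. This property and goodness both pass to larger subspaces. Therefore $\Ad$ is unchanged if all subspaces of $\overline\Q{}^m$ are allowed in its definition. Whether some $E$ has a prescribed dimension and gives prescribed ranks to the subsets of $\LL$ can be decided by elimination over $\overline\Q$. Thus all the inequalities can be listed.
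\end{proof}

Without \eqref{EG}, the value $|F(\xv)|$ may be as small as $\|\xv\|^{o(1)}$. The next lemma allows us to avoid such points.

\begin{lem}\label{reduce}
Suppose that $\rank\LL_F=m$. For each $\xv\in\XX$ there is $\xv'\in\XX$ with $|F(\xv')|=|F(\xv)|$ and $\|\xv'\|\ll|F(\xv)|^2$.
\end{lem}

\begin{proof}
A sequence of counterexamples with growing constants would have a subsequence generic in some good $D$. So it suffices to prove the assertion eventually along such a sequence.

Let $\EE_1,\dots,\EE_t$ be the connected components of the matroid that $\LL_F$ defines on $D$. Each is connected on $D$, they are permuted by $\galk$, and $\operatorname{Hom}(D,K)=\bigoplus_i[\EE_i]_D$. Put $R_i(\xv)=\max_{\ell\in\EE_i}|\ell(\xv)|_\infty$, and let $T$ be the set of infinite places. The geometric mean of the $R_j(\xv)$ over the Galois orbit of $i$ is $H(\EE_i)$. By Lemma \ref{ear},
\[
H(\EE_i)\ll Q(\EE_i)^2\ll|F(\xv)|^2 .
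\]

Let $A$ be the algebra of those $u\in\operatorname{End}(D)$ that act on each $[\EE_i]_D$ by a scalar $\chi_i(u)$. By Galois descent, $A\otimes K\cong K^t$. So $A$ is a product of number fields, one for each orbit, and the $\chi_i$ are its homomorphisms to $\mathbb C$. The elements preserving $\Z^m\cap D$ form an order. A unit $u$ of this order preserves primitivity, and $R_i(u\xv)=|\chi_i(u)|R_i(\xv)$. Also $F(u\xv)/F(\xv)$ is both rational and an algebraic unit, so it is $\pm1$.

Let $u_1,\dots,u_r$ generate the units modulo torsion, and put $u^{\mathbf j}=u_1^{j_1}\cdots u_r^{j_r}$. We have $R_i=R_{i'}$ when $\chi_{i'}=\overline{\chi_i}$. So Dirichlet's unit theorem provides $\mathbf j\in\Z^r$ with $R_i(u^{\mathbf j}\xv)\asymp H(\EE_i)$ for all $i$. Then $\|u^{\mathbf j}\xv\|\ll|F(\xv)|^2$, and this persists after a bounded change of $\mathbf j$.

The function $\mathbf j\mapsto\prod_{\ell\in\LL}\ell(u^{\mathbf j}\xv)$ is a linear combination of at most $J=t^{\#\LL}$ characters of $\Z^r$. If it vanished on a cube with $J$ points on each side, it would vanish identically, by Vandermonde's determinant applied in one variable at a time. But it is non-zero at $\mathbf 0$. So a bounded change of $\mathbf j$ gives $u^{\mathbf j}\xv\in\XX$.
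\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a\in\Ad$, let $\eta>0$ be small, and let $B$ be large. Apply Proposition \ref{FW} with $\eta/2$, and then Lemma \ref{points}(ii) with $D=D_a^+$ and $\rho=B^\eta$. We obtain $\gg B^{\delta(a)}$ points $\xv\in\XX\cap\Pi(a,B,B^\eta)$ with
\begin{equation}\label{many}
\|\xv\|\asymp B^{1+\eta},\qquad[F(\xv)]_S\gg B^{e_S(a)},\qquad|F(\xv)|\ll B^{n-e_\infty(a)+n\eta}.
\end{equation}
Letting $\eta\to0$ gives
\[
0\le\lambda\le n-e_S(a)-e_\infty(a),\qquad e_S(a)\le\gamma\,(n-e_\infty(a)).
\]
In particular, $e_S$ vanishes wherever $e_\infty=n$ on $\Ad$. So the maximum and the minimum in the theorem are attained at vertices of the polytopes of Lemma \ref{poly}. Call them $\gamma^*$ and $\lambda^*$. They are computable rational numbers, and we have shown that $\gamma\ge\gamma^*$ and $\lambda\le\lambda^*$. Lemma \ref{profile} gives $\lambda\ge\lambda^*$ at once.

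It remains to prove $\gamma\le\gamma^*$. Let $D_0\subset\Q^m$ be the common kernel of $\LL_F$, which has dimension $m-\rank\LL_F$. Suppose first that $D_0\ne0$. Choose $p\in S$, and give the flat $D_0\otimes\Q_p$ the weight $1$ and all others the weight $0$. Then $\delta_a(D)=\dim(D\cap D_0)$. So $a$ is admissible, with $e_S(a)=n$ and $\delta(a)=\dim D_0$. Hence $\gamma^*\ge1\ge\gamma$.

Now let $D_0=0$, and suppose that $\gamma>t>\gamma^*$. Then there are $\xv_k\in\XX$ with $|F(\xv_k)|\to\infty$ and $[F(\xv_k)]_S\ge|F(\xv_k)|^t$. By Lemma \ref{reduce} we may assume that $\|\xv_k\|\ll|F(\xv_k)|^2$. By Lemma \ref{profile}, a limit point $a$ of the $a(\xv_k)$ is admissible, with $n-e_\infty(a)\ge1/2$ and $e_S(a)\ge t(n-e_\infty(a))$. This contradicts $t>\gamma^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Consider a polytope of Lemma \ref{poly}. The maximum of $\delta$ on its intersection with $\Ad_\epsilon$ is attained at a vertex of the polytope, or at a point where an edge crosses the hyperplane $e_S+\epsilon e_\infty=n\epsilon$. So $\beta$ is the maximum of finitely many fractional linear functions, each defined on an interval. This proves the first assertion.

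For the upper bound, fix $\eta>0$. Cover the compact set $\Ad_\epsilon$ by finitely many of the neighbourhoods that Corollary \ref{local} attaches to its points. By Lemma \ref{profile}, all but finitely many $\xv\in\XX$ with $[F(\xv)]_S\ge|F(\xv)|^\epsilon$ have $a(\xv)$ in one of these neighbourhoods. By \eqref{inbox}, there are $\ll B^{\beta(\epsilon)+\eta}$ such points with $B/2<\|\xv\|\le B$. Dyadic summation gives $N(\epsilon,B)\ll B^{\beta(\epsilon)+\eta}$.

Next we show that the maximum defining $\beta$ is always attained at a weight with $e_\infty(a)<n$. Let $a\in\Ad$ have $e_\infty(a)=n$. For a Galois orbit $\MM\subseteq\LL_F$, the form $G_\MM=\prod_{\ell\in\MM}\ell$ has integer coefficients. On $\Pi(a,B,\rho)$ it satisfies
\[
|G_\MM(\xv)|\le\rho^{\#\MM}B^{g_\MM},\qquad g_\MM=\sum_{\ell\in\MM}(1-a_\infty(\ell)).
\]
The points in \eqref{many} show that $g_\MM\ge0$. A positive linear combination of the $g_\MM$ equals $n-e_\infty(a)=0$, so they all vanish. Hence every $G_\MM$, and therefore every $\ell\in\LL_F$, vanishes on $\Pi(a,B,B^{-\eta})$. Proposition \ref{FW} now gives $D_a^-\subseteq D_0$, so $\delta(a)\le\dim D_0$. By the preceding proof, the maximum defining $\gamma$ is attained at a weight $a'$ with $\delta(a')\ge\dim D_0$ (this is trivial if $D_0=0$). We may replace $a$ by $a'$.

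Now let $\epsilon<\epsilon'<\gamma$, and choose $a\in\Ad_{\epsilon'}$ with $\delta(a)=\beta(\epsilon')$ and $e_\infty(a)<n$. For small $\eta$ and large $B$, the points in \eqref{many} are counted by $N(\epsilon,B^{1+\eta})$. So $\liminf\log N(\epsilon,B)/\log B\ge\beta(\epsilon')$. Let $\epsilon'\to\epsilon$.
\end{proof}

\section{Proofs of Theorems \ref{uni}, \ref{bin} and \ref{aniso}}\label{order}

\begin{proof}[Proof of Theorem \ref{uni}]
We use Furstenberg's theorem \cite{Fu,Bo}: a closed subset of $\R/\Z$ that is stable under multiplication by $p$ and by $q$ is either finite or all of $\R/\Z$.

For $h=p^iq^j$, let $x_h\in[0,h)$ be the integer congruent to $\xi_p$ modulo $p^i$ and to $\xi_q$ modulo $q^j$. Put $t_h=x_h/h\in\R/\Z$. Then $pt_{ph}=qt_{qh}=t_h$. So the theorem applies to the set $Y$ of limit points of $t_h$ as $\min(i,j)\to\infty$.

Suppose that $Y$ is finite. Then it consists of rationals, so $rt_h\to0$ for some integer $r\ge1$. Let $y_i$ be a residue of least absolute value of $rx_h$ modulo $h=(pq)^i$. Then $y_i=o((pq)^i)$ and $y_{i+1}\equiv y_i\pmod{(pq)^i}$. So $y_i$ is eventually equal to a constant $y$, and $\xi_p$, $\xi_q$ both equal $y/r$. This was excluded.

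Hence $Y=\R/\Z$. For each $\tau\in(0,1)$ there is thus a sequence $h\to\infty$ with $x_h\sim\tau h$. Along it, $[f(x_h)]_S\ge h$ and $0<|f(x_h)|^{1/n}\ll_f\tau h$. Let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bin} and \ref{aniso}]
We refer to the two situations as the binary case and the anisotropic case.

\smallskip\noindent\emph{The exponent in the binary case.}
The flats are the zeros of $F$, and $e(Z)=1$. A weight is admissible precisely when $\delta_a$ is maximal at $\Q^2$. This means that the total weight is at most $2$, and that each rational zero carries weight at most $1$, summed over all places. Then $\delta(a)=2-e_S(a)-e_\infty(a)$, and Theorem \ref{main} gives $\gamma\le2/n$.

In case (i) we can achieve $e_S(a)=2$. In case (ii) the flats at the primes of $S$ in the support all come from a single rational zero, so $e_S(a)\le1$. If there is no other real zero, then $e_S(a)+e_\infty(a)\le1$, and $\gamma=1/n$. Otherwise $e_S(a)=e_\infty(a)=1$ is possible, and $\gamma=1/(n-1)$. In this last case $\beta(\epsilon)=2-n\epsilon$ for $\epsilon\le1/n$. For $\epsilon\ge1/n$, the best choice in $\Ad_\epsilon$ is $e_S(a)=1$, $e_\infty(a)=n-1/\epsilon$. So (ii) follows from Theorem \ref{count}.

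\smallskip\noindent\emph{The exponent in the anisotropic case.}
Here every non-zero subspace is good. We claim that
\begin{equation}\label{real}
e(Z)\dim D\le n\,r_Z(D)\qquad\text{for }D\text{ good and }Z\text{ a flat at }\infty.
\end{equation}
Otherwise the weight $a$ supported on $Z$ with $a_Z=n/e(Z)$ has $\delta_a(D)>0$. By \eqref{vol} and Minkowski's theorem, $\Pi(a,B,\rho)$ then contains a non-zero point for any fixed $\rho$ and large $B$. By \eqref{val}, $1\le|F(\xv)|\ll\rho^n$ at this point, which is absurd for small $\rho$. Note that \eqref{real} holds trivially in the binary case.

Let $\gamma_0$ be the maximum in Theorem \ref{aniso}. For $a\in\Ad$ and $D=D_a^+$ we have $\sum a_Zr_Z(D)\le\dim D$. With \eqref{real} this yields $e_S(a)/\gamma_0+e_\infty(a)\le n$, so $\gamma\le\gamma_0$. Conversely, let $(D,Z)$ attain $\gamma_0$. Let $a$ be supported on $Z$, with $a_Z=\dim D/r_Z(D)$. Then $\delta(a)=\delta_a(D)=0$. Further, $D$ meets $Z$, since $a_Z\ge m/r_Z(\Q^m)>1$. So $a\in\Ad$, and $\gamma\ge\gamma_0$.

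\smallskip\noindent\emph{The upper bound for $N(\epsilon,B)$.}
From now on we treat the anisotropic case and the binary case (i) together. In the latter, $\beta_0(\epsilon)=2-n\epsilon$ and $\nu(\epsilon)=s'$. Fix $\epsilon\in(0,\gamma)$, not a corner, and write $\beta_0,\nu$ for the values at $\epsilon$. Then $\beta_0>0$.

Let $\Delta$ be the set of weights with $e_S(a)+\epsilon e_\infty(a)=n\epsilon$. It is a finite union of simplices, one for each non-empty nested set, and the vertex $w_Z$ is supported on $Z$ alone. Let $D$ be good. If $Z$ is at a prime, then $\delta_{w_Z}(D)$ is the expression in \eqref{beta0}, so it is at most $\beta_0$. If $Z$ is at $\infty$, then $\delta_{w_Z}(D)\le0$ by \eqref{real}. Thus, on each simplex, the affine function $a\mapsto\delta_a(D)$ is at most $\beta_0$, with equality at no more than $\nu$ vertices. Let $\Delta_B$ be the set of points of $\Delta$ whose barycentric coordinates are multiples of $1/\lceil\log B\rceil$. Summing geometric series in the coordinates of the other vertices, we find
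\begin{equation}\label{sum}
\sum_{a'\in\Delta_B}B^{\delta_{a'}(D)}\ll B^{\beta_0}(\log B)^{\nu-1}.
\end{equation}

Let $\xv$ be counted by $N(\epsilon,B)$, with $\|\xv\|>B/2$. By \eqref{prof2}, some multiple $t\,a(\xv)$ with $t\le1+O(1/\log B)$ lies in $\Delta$. So there is $a'\in\Delta_B$ with $a'_Z\le a(\xv)_Z+O(1/\log B)$ for all $Z$. By \eqref{prof1}, $q_1\xv\in\Pi(a',B,\rho_1)$, with a fixed positive integer $q_1$ and a constant $\rho_1$.

By compactness and dyadic summation, it now suffices to find for each $a\in\Delta$ a neighbourhood $U$ such that the sets $\Pi(a',B,\rho_1)$, $a'\in U\cap\Delta_B$, together contain $\ll B^{\beta_0}(\log B)^{\nu-1}$ points with $F\ne0$. If $D_a^+$ is not good, or if $\delta(a)<\beta_0$, this follows from Corollary \ref{local}(i).

In the remaining case $D_a^+$ is good and $\delta(a)=\beta_0$, so $D_a^-\ne0$. Suppose that $D_a^-$ is good, and take $Z$ in the support of $a$. Then $\delta_{w_Z}(D_a^\pm)=\beta_0$, so $Z$ is at a prime and both pairs $(D_a^\pm,Z)$ attain the maximum in \eqref{beta0}. As $\epsilon$ is not a corner, the two linear functions of $\epsilon$ coincide. Comparing their constant terms gives $D_a^-=D_a^+$. If $D_a^-$ is not good, then we are in the binary case, $D_a^-$ is a line on which $F$ vanishes, and $D_a^+=\Q^2$.

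In both situations, Corollary \ref{local} provides $U$ such that any $\Pi(a',B,\rho_1)$ with $a'\in U$ that contains a point with $F\ne0$ has span $D_a^+$. Lemma \ref{points}(i) and \eqref{sum} give the required estimate.

\smallskip\noindent\emph{The lower bound for $N(\epsilon,B)$.}
We need $D$ and a nested set $\ZZ$ of $\nu$ flats as in the definition of $\nu$, such that $D$ meets all $Z\in\ZZ$. We also need $a\in\Delta$ with support $\ZZ$ and $D_a^-=D_a^+=D$.

In the anisotropic case, take any $D,\ZZ$ realizing $\nu$, and let $a$ be the barycentre of the corresponding simplex. Then $\delta(a)=\delta_a(D)=\beta_0$, so $D_a^-=D_a^+=D$, as shown above. If $D$ did not meet some $Z\in\ZZ$, we would have $0<\beta_0=(1-n\epsilon/e(Z))\dim D$. The pair $(\Q^m,Z)$ would then give a larger value in \eqref{beta0}, which is impossible.

In the binary case (i), take $D=\Q^2$. Choose a zero at each of the $s'$ primes, with positive weights of sum $n\epsilon<2$, so that every rational zero carries total weight less than $1$. This can be done by giving almost all the weight to an irrational zero, or by dividing it equally between two rational zeros. Then $\delta_a$ is maximal at $\Q^2$ only.

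In both cases $\dim D\ge2$. Let $U$ be a neighbourhood of $a$ as in Corollary \ref{local}, and $\Delta'$ the simplex belonging to $\ZZ$. By \eqref{val} we can fix $\rho\le1$ so that every point of $\XX\cap\Pi(a',B,\rho)$, $a'\in\Delta'$, is counted by $N(\epsilon,B)$. By Corollary \ref{local}(ii) and Lemma \ref{points}(ii), this set has $\gg B^{\beta_0}$ elements if $a'\in U\cap\Delta'$.

To control overlaps, let $a',a''\in\Delta'$ be close to $a$. Let $b$ be the weight whose partial sums along each chain of $\ZZ$, starting from the smallest flat, are the maxima of those of $a'$ and $a''$. Then $b\in U$ and $b_p(\ell)=\max(a'_p(\ell),a''_p(\ell))$. Hence
\[
\Pi(a',B,\rho)\cap\Pi(a'',B,\rho)=\Pi(b,B,\rho).
\]
The sets $\MM_Z$ decrease strictly along a chain, so every partial sum occurs as $a'_p(\ell)$ for some $\ell$. Therefore
\[
e_S(b)-n\epsilon=\tfrac12\sum_{p\in S}\sum_{\ell\in\LL_F}e(\ell)\,|a'_p(\ell)-a''_p(\ell)|\gg|a'-a''|.
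\]
The ratio $\kappa=r_Z(D)/e(Z)>0$ is the same for all $Z\in\ZZ$. Thus
\[
\delta_b(D)=\dim D-\kappa e_S(b)\le\beta_0-c_1|a'-a''|
\]
with $c_1>0$. By Lemma \ref{points}(i), the intersection has $\ll B^{\beta_0-c_1|a'-a''|}$ elements.

Now choose $\gg_R(\log B)^{\nu-1}$ weights in $\Delta'$ close to $a$, at mutual distances at least $R/\log B$. Each of the corresponding sets shares $\ll B^{\beta_0}\sum_{j\ge1}j^\nu e^{-c_1Rj}$ points with the others. For a large constant $R$, this is less than half the number of its points in $\XX$. Hence $N(\epsilon,B)\gg B^{\beta_0}(\log B)^{\nu-1}$.
\end{proof}

\section{Applications to discriminants of algebraic integers}\label{disc}

Let $L$ be a number field of degree $g\ge3$, with normal closure $K$. For $\alpha\in O_L$, let $\alpha^{(1)},\dots,\alpha^{(g)}$ be its conjugates and $D_{L/\Q}(\alpha)$ its discriminant. An effective bound for the $S$-part of the discriminant is given in \cite[\S8]{BEG}. Theorem \ref{A}, applied to the index form, yields the ineffective exponent $1-2/(g(g-1)(g-2))$, and Theorem \ref{univ} yields $1-2/(g(g-1))$. The optimal exponent is as follows.

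\begin{thm}\label{discthm}
Let $\epsilon>0$. For all $\alpha\in O_L$ with $\Q(\alpha)=L$ and $\alpha\notin\Z+pO_L$ for every $p\in S$, we have
\begin{align*}
\frac{|D_{L/\Q}(\alpha)|}{[D_{L/\Q}(\alpha)]_S}&\gg_{L,S,\epsilon}\max_{i,j}|\alpha^{(i)}-\alpha^{(j)}|^{\,g-1-\epsilon},\\
[D_{L/\Q}(\alpha)]_S&\ll_{L,S,\epsilon}|D_{L/\Q}(\alpha)|^{1-1/g+\epsilon}.
\end{align*}
If $L$ embeds in $\Q_p$ for some $p\in S$, then neither $g-1$ nor $1-1/g$ can be improved.
\end{thm}

\begin{proof}
Take an integral basis $1,\omega_1,\dots,\omega_m$, where $m=g-1$. Put $\ell_i=\sum_j\omega_j^{(i)}X_j$ and $\ell_{ij}=\ell_i-\ell_j$. If $\alpha\equiv\sum x_j\omega_j\pmod\Z$, then $D_{L/\Q}(\alpha)=F(\xv)$ with $F=\prod_{i<j}\ell_{ij}^2$. The hypotheses say that $F(\xv)\ne0$ and $\|\xv\|_p=1$ for $p\in S$.

Let $T$ consist of the places above $\Sigma$. For $I\subseteq\{1,\dots,g\}$ with $k=\#I\ge2$, let $H_I$ and $Q_I$ be the values of $H$ and $Q$ for the forms $\ell_{ij}$ with $i<j$ in $I$. For the full index set,
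\[
H_I\asymp\|\xv\|\asymp\max|\alpha^{(i)}-\alpha^{(j)}|,\qquad Q_I^2=|F(\xv)|/[F(\xv)]_S .
\]
Also $|F(\xv)|\ll\|\xv\|^{g(g-1)}$. So both inequalities follow if we show that, for $0<\epsilon<1$,
\begin{equation}\label{ind}
Q_I\gg H_I^{(k-1)(1-\epsilon)/2}
\end{equation}
holds eventually along every sequence of such $\xv$ that is generic in a subspace $D$. No $\ell_{ij}$ vanishes identically on $D$. We use induction on $k$. For $k=2$ we have $Q_I=H_I\ge1$. Let $k\ge3$.

Suppose first that the $\ell_{ij}$, $i,j\in I$, have rank $k-1$ on $D$. For $v\in T$, give the edge $ij$ of the complete graph on $I$ the length $|\ell_{ij}(\xv)|_v$, divided by the largest of these numbers. Build a spanning tree by repeatedly adding a shortest edge that joins two different components. Let $w_1\le\dots\le w_{k-1}\le1$ be the lengths of its edges. The triangle inequality gives $w_{k-1}\gg1$.

Let $s_j$ be the number of pairs that are connected after $j$ steps. For $j\le k-2$ the components have sizes $k_i\le k-1$ with $\sum(k_i-1)=j$, so $s_j\le j(k-1)/2$. A pair first connected at step $j$ has length at least $w_j$. Hence the product of all lengths is at least
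\[
\prod_{j=1}^{k-1}w_j^{s_j-s_{j-1}}
=w_{k-1}^{s_{k-1}}\prod_{j=1}^{k-2}\Big(\frac{w_j}{w_{j+1}}\Big)^{s_j}
\gg(w_1\cdots w_{k-1})^{(k-1)/2}.
\]
Fix $i_0\in I$. The vectors $(\ell_{i_0j}(\xv))_{j\in I\setminus\{i_0\}}$ are generic in $K^{k-1}$, and the edges of a spanning tree give independent linear forms in them. By Theorem \ref{B}, the product of $w_1\cdots w_{k-1}$ over $v\in T$ is eventually $\gg H_I^{-(k-1)-\epsilon}$. Therefore
\[
Q_IH_I^{-k(k-1)/2}\gg H_I^{-(k-1+\epsilon)(k-1)/2},
\]
which is \eqref{ind}.

Suppose now that the rank is smaller. Then there is a non-trivial relation $\sum_{j\in I}c_j\ell_j=0$ on $D$ with $\sum c_j=0$. At least two coefficients $c_i,c_{i'}$ are non-zero. Deleting $i$ or $i'$ from $I$ does not change the span of the differences on $D$, so $H_{I\setminus\{i\}}\asymp H_{I\setminus\{i'\}}\asymp H_I$.

The differences involving $i$ or $i'$ span all the others. They are connected on $D$, because they form dependent triples $\{\ell_{ii'},\ell_{ij},\ell_{i'j}\}$ with a common member. Lemma \ref{ear} gives
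\[
\frac{Q_I}{Q_{I\setminus\{i\}}}\cdot\frac{Q_I}{Q_{I\setminus\{i'\}}}\gg H_I^{1-\epsilon}.
\]
One of the two factors is thus $\gg H_I^{(1-\epsilon)/2}$, and \eqref{ind} follows from the induction hypothesis.

For optimality, number the conjugates so that $L^{(1)}\subset\Q_p$. The equations $\ell_2=\dots=\ell_g$ define a line that is stable under the decomposition group. It gives a one-dimensional flat $Z$ at $p$, with $e(Z)=(g-1)(g-2)$. The conjugates of this line span $K^m$, so no proper subspace of $\Q^m$ meets $Z$. Let $a$ be supported on $Z$, with $a_Z=(g-1)/(g-2)$. Then $\delta_a(\Q^m)=0$, and $\delta_a(D)\le0$ for all other $D$. So $a$ is admissible, with $e_S(a)=(g-1)^2$. Since $n=g(g-1)$, Theorem \ref{main} gives $\gamma\ge1-1/g$ and $\lambda\le g-1$.
\end{proof}

\section{Additional comments}\label{last}

The proof of Lemma \ref{poly} shows that $\gamma$, $\lambda$ and $\beta$ depend on the primes in $S$ only through their decomposition groups in $K$. The formula for $\lambda$ and its proof remain valid for $S=\emptyset$. In that case they give the critical exponent for the inequality $0<|F(\xv)|\le\|\xv\|^t$.

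Although the exponents are computable, the constants in the corresponding inequalities come from the Subspace Theorem and are not. We make no contribution to the effective estimates of \cite{BEG}; see for instance \cite{Gy} for later work on the equations behind them.

Two questions about the counting function remain open. We do not determine its order of magnitude at $\epsilon=\gamma$, or at the finitely many values excluded in Theorems \ref{count} and \ref{aniso}. For general forms with rational zeros, we do not remove the factor $B^{o(1)}$ from Theorem \ref{count}. In both situations one encounters weights for which $D_a^+/D_a^-$ may have dimension at least $2$. On such a quotient, the Subspace Theorem determines the successive minima only up to a factor $B^{o(1)}$.

\end{document}
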